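\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Residue currents of monomial and general ideals]{Residue currents of monomial and general ideals in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
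We give a closed formula for the Bochner-Martinelli residue current of an arbitrary tuple of monomials, and read off its annihilator from the Newton polyhedron. For an arbitrary tuple $f$ of holomorphic germs we determine exactly when the annihilator equals $(f)$; this forces $(f)$ to be a complete intersection. We also show that the annihilator depends on the generators even when the zero set is a point, which answers a question of Jonsson and Wulcan, and we compute its intersection over all choices of generators. When the zero set is a point, this intersection is the core of the ideal.
\end{abstract}

\maketitle

\section{Introduction}
Let $\O$ be the ring of holomorphic germs at $0\in\C^n$, and let $f=(f_1,\ldots,f_m)$ generate a nonzero proper ideal $\fa\subset\O$ with zero set $Y$. For $I=\{i_1<\ldots<i_k\}\subseteq\{1,\ldots,m\}$ and $w\in\C^m$ put
\[
\theta_I(w)=\sum_{\ell=1}^k(-1)^{\ell-1}w_{i_\ell}\bigwedge_{q\neq\ell}dw_{i_q},
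\qquad
u_I(w)=(k-1)!\,\frac{\overline{\theta_I(w)}}{|w|^{2k}}.
\]
The Bochner-Martinelli residue currents of Passare, Tsikh and Yger, \cite{PTY}, are defined by analytic continuation as
\[
R_I^f=\dbar|f|^{2\lambda}\wedge u_I(f)\big|_{\lambda=0}.
\]
They vanish unless $\codim Y\leq k\leq\mu:=\min(m,n)$. By \cite{PTY} and Andersson, \cite{A}, the ideal $\ann R^f$ of germs that annihilate all of them satisfies
\begin{equation}\label{incl}
\overline{\fa^\mu}\subseteq\ann R^f\subseteq\fa,
\end{equation}
where the bar denotes integral closure. Thus $\ann R^f$ lies between the two sides of the Brian\c con-Skoda theorem. If $m=\codim Y$ the right inclusion is an equality, which amounts to the duality theorem of Dickenstein-Sessa, \cite{DS}, and Passare, \cite{P}.

Wulcan, \cite{W}, computed the currents, up to nonzero constants, when the $f_i$ are monomials and $Y=\{0\}$. She deduced that in this case $\ann R^f=\fa$ only for complete intersections. For other monomial ideals she obtained some of the terms of the currents, and conjectured that the characterization of complete intersections persists, see \cite[Section~5]{W}. For $m\leq n$ monomials the single current $R^f_{\{1,\ldots,m\}}$ was expressed through Mellin-Barnes integrals by Antipova, \cite{An}; the case $m=n$ is in \cite{PTY}. Jonsson and Wulcan, \cite{JW}, treated arbitrary $f$ with $Y=\{0\}$. They determined which $R_I^f$ are nonzero and when the inclusions \eqref{incl} are strict. They also asked whether $\ann R^f$ depends only on $\fa$, and if so how this ideal can be understood algebraically, see \cite[Question~D]{JW}.

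In this paper we remove the hypothesis $Y=\{0\}$ and answer this question. Theorem~\ref{main} gives all the currents, with their coefficients, and the annihilator, for every tuple of monomials. Theorem~\ref{ci} characterizes the equality $\ann R^f=\fa$ for every holomorphic tuple. In particular it proves that equality forces $\fa$ to be a complete intersection, whether or not $\fa$ is monomial. The answer to Question~D is negative, and $\ann R^f$ can even involve transcendental numbers when $f$ has integer coefficients. Nevertheless the currents do determine a canonical algebraic ideal. By Theorem~\ref{canonical}, the intersection of the annihilators over all generating tuples is given by the dualizing sheaf of the blow-up of $\fa$, and it is the core of $\fa$ when $Y=\{0\}$.

Theorem~\ref{main} is proved in Section~\ref{proofmain}. As in \cite{W} we work on a toric variety, but we find the coefficients from a positivity formula that goes back to \cite{A2} and \cite{JW}. The other two theorems are proved in Section~\ref{general}, the first by a homological argument and the second by varying the generators linearly.

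\section{Preliminaries and notation}\label{prelim}
Germs are represented on a small neighborhood $\Omega$ of the origin, and $\fm$ is the maximal ideal of $\O$. We often write $R_I$ for $R_I^f$. For an index set $J$ we put $z_J=\prod_{j\in J}z_j$ and $dz_J=\bigwedge_{j\in J}dz_j$, and similarly $df_I=\bigwedge_{i\in I}df_i$. If $\gamma$ is a holomorphic form of top degree on a manifold of dimension $d$, we let $|\gamma|^2$ be the positive measure $\kappa_d\,\gamma\wedge\bar\gamma$, where $\kappa_d=i^{d^2}/(2\pi)^d$. In one variable, $|dt/t|^2$ is the product of Lebesgue measure in $\log|t|^2$ and the uniform probability measure in $\arg t$, and $\dbar[1/t]=\pi\delta_0(t)\,d\bar t$.

Let $(K_\bullet,\delta_f)$ be the Koszul complex of $f$, so that $K_k=\Lambda^k\O^m$ and $\delta_fe_j=f_j$. Let $\mathcal C^q$ be the module of germs of $(0,q)$-currents, and put
\[
\L_r=\bigoplus_{k-q=r}\mathcal C^q\otimes K_k,\qquad
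\nabla=\delta_f-\dbar:\L_r\to\L_{r-1},
\]
with the usual sign conventions. By the Dolbeault-Grothendieck lemma, the inclusion $K_\bullet\to\L_\bullet$ induces $\O$-linear isomorphisms in homology. The $R_I$ are, up to sign, the coefficients of a current $R^f\in\L_0$, and by \cite[Theorem~1.1]{A} there is a $U\in\L_1$ such that
\begin{equation}\label{nabla}
\nabla U=1-R^f.
\end{equation}
The construction in \cite{A} gives currents satisfying \eqref{nabla} for any Hermitian metric on $\Omega\times\C^m$. We use the trivial metric unless otherwise stated.

Next we recall the description of $R_I$ on a resolution, see \cite{PTY}, \cite{A} and \cite[Section~4]{JW}. Let $\Pi:X\to\Omega$ be a smooth modification on which $\fa$ defines a divisor $\sum\nu_EE$, $\nu_E>0$, with simple normal crossings. After shrinking $\Omega$, there are finitely many components $E$ and each of them meets $\Pi^{-1}(0)$. Locally $\Pi^*f=f_0f'$, where $f_0=t_1^{\nu_1}\cdots t_n^{\nu_n}$ and $f'$ is a nonvanishing tuple; globally these are sections of line bundles. Since $\theta_I(f_0f')=f_0^k\theta_I(f')$, where $k=|I|$, one has
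\begin{equation}\label{push}
R_I=\Pi_*\big(\dbar[1/f_0^k]\wedge u_I(f')\big)=\sum_ER_{I,E},
\quad R_{I,E}=\Pi_*\big(\tau_E^k\wedge u_I(f')\big).
\end{equation}
Here $\tau_E^k$ is the part of $\dbar[1/f_0^k]$ carried by $E$. If $E=\{t_1=0\}$, then
\[
\tau_E^k=\Big[\frac1{t_2^{k\nu_2}\cdots t_n^{k\nu_n}}\Big]\,\dbar\Big[\frac1{t_1^{k\nu_1}}\Big],
\]
and so
\begin{equation}\label{kill}
t_1^{k\nu_E}\tau_E^k=0,\qquad \bar t_1\tau_E^k=0,\qquad d\bar t_1\wedge\tau_E^k=0.
\end{equation}
Fix a smooth function $\chi$ on $[0,\infty)$ that is $0$ near $0$ and $1$ near $\infty$. The current $\tau_E^k$ has the standard extension property, see \cite{AW}: if $g$ is holomorphic and generically nonzero on $E$, then
\begin{equation}\label{sep}
\chi(|g|^2/\epsilon)\,\tau_E^k\to\tau_E^k\quad\text{as }\epsilon\to0.
\end{equation}

For $J\subseteq\{1,\ldots,n\}$ with $|J|=n-k$, let $\gamma_{I,J}^E$ be the pullback to $E$ of the $(n-1)$-form $\theta_I(f')\wedge\Pi^*dz_J$. The following lemma extends the computation in \cite[Section~4]{JW}, where $k=n$; compare also \cite{A2}.

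\begin{lma}\label{mass}
If $\gamma_{I,J}^E\equiv0$, then $R_{I,E}\wedge d\bar z_J=0$. In general,
\begin{equation}\label{massformula}
\kappa_n\,df_I\wedge dz_J\wedge R_{I,E}\wedge d\bar z_J
=(k-1)!\,\nu_E\,\Pi_*\frac{|\gamma_{I,J}^E|^2}{|f'|^{2k}}.
\end{equation}
\end{lma}

\begin{proof}
Let $E=\{t_1=0\}$ and $\gamma=\theta_I(f')\wedge\Pi^*dz_J$. If $\gamma_{I,J}^E\equiv0$, then locally $\gamma=t_1\gamma_1+dt_1\wedge\gamma_2$ with $\gamma_1,\gamma_2$ holomorphic, and $\tau_E^k\wedge\bar\gamma=0$ by \eqref{kill}. For the second statement, observe that
\[
\Pi^*df_I=\frac1k\,d\big(f_0^k\theta_I(f')\big)
=f_0^k\Big(\sum_j\nu_j\frac{dt_j}{t_j}\wedge\theta_I(f')+df'_I\Big).
\]
All terms except the one with $j=1$ are divisible by $t_1^{k\nu_E}$, and $(f_0^k/t_1)\tau_E^k=\dbar[1/t_1]$. Hence the left hand side of \eqref{massformula} is the push-forward of
$(k-1)!\,\nu_E\,\pi\delta_0(t_1)|dt_1\wedge\gamma|^2/|f'|^{2k}$, which is the asserted measure on $E$.
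\end{proof}

The measures \eqref{massformula} are positive, and a nonzero one has support $\Pi(E)\ni0$. Summing over $E$ we get the following extension of \cite[Theorem~B]{JW} to arbitrary $Y$.

\begin{cor}\label{nonzero}
The following are equivalent: $R_I\neq0$; $df_I\wedge R_I\neq0$; $\gamma_{I,J}^E\not\equiv0$ for some $E$ and $J$.
\end{cor}

\section{Main results}\label{results}
Let $A\subset\Z_+^n\setminus\{0\}$ be a finite nonempty ordered set and let $z^A=(z^a)_{a\in A}$. The currents of $z^A$ are indexed by the subsets $B\subseteq A$. We identify $B$ with the matrix whose columns are its elements, and put $\alpha^B=\sum_{b\in B}b$.

The Newton polyhedron $\Gamma^+(A)$ is the convex hull of $A+\R_+^n$. If $F$ is a facet with inner normal $\rho$, let $S(F)=\{i:\rho_i>0\}$. We say that $B$ is \emph{$F$-essential} if $B\subset F$, the elements of $B$ are linearly independent, and their projections to $\R^{S(F)}$ span $\R^{S(F)}$.

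Suppose that $B$ is $F$-essential and write $S=S(F)$, $\zeta=(z_i)_{i\in S}$ and $\eta=(z_j)_{j\notin S}$. If all entries of $\eta$ are nonzero, we put $x_j=\log|z_j|^2$ for $j\notin S$ and define
\begin{equation}\label{coefficient}
C_{B,F}(\eta)=\int_{\R^S}\exp\Big(\alpha^B\cdot x-\sum_{a\in A\cap F}e^{a\cdot x}\Big)\prod_{i\in S}dx_i.
\end{equation}
Then $0<C_{B,F}\leq1$. Indeed, let $B'\subseteq B$ project to a basis of $\R^S$, with determinant $d\in\Z$. The integrand is at most $\prod_{b\in B'}e^{b\cdot x}\exp(-e^{b\cdot x})$, whose integral is $1/|d|$.

\begin{thm}\label{main}
Let $z^A$ be any tuple of monomials as above, and let $B\subseteq A$. Then $R_B=\sum_FR_{B,F}$, where the sum is over the facets $F$ of $\Gamma^+(A)$ for which $B$ is $F$-essential, and
\begin{equation}\label{formula}
R_{B,F}=\bigwedge_{i\in S}\dbar\Big[\frac1{z_i^{\alpha_i^B}}\Big]\wedge
\frac{C_{B,F}(\eta)}{\prod_{j\notin S}z_j^{\alpha_j^B}}
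\sum_L\det(B_{S,L})\frac{d\bar z_L}{\bar z_L}.
\end{equation}
Here $S=S(F)$, the sum is over the sets $L$ of $|B|-|S|$ indices outside $S$, and $B_{S,L}$ consists of the rows of $B$ indexed by $S$ followed by those indexed by $L$. The right hand side is a principal value, that is, the limit of its products with $\chi(\prod_{j\notin S}|z_j|^2/\epsilon)$. Moreover,
\begin{equation}\label{annformula}
\ann R^{z^A}=\bigcap_F\ \bigcap_{B\ F\text{-essential}}\big(z_i^{\alpha_i^B}:i\in S(F)\big).
\end{equation}
\end{thm}

If $Y=\{0\}$, only compact facets have essential sets. Then $S=\{1,\ldots,n\}$, and we recover \cite[Theorem~3.1]{W} with the constants $\det(B)\,C_{B,F}$. The terms described in \cite[Theorem~5.1]{W} are those with $|B|=|S|$, and for $B=A$ the shape of \eqref{formula} is that of \cite[Theorem~1]{An}. The terms with $|B|>|S|$ cannot be left out of \eqref{annformula}.

\begin{ex}
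Let $z^A=(z_1z_3,z_2z_3)$, as in \cite[Section~5]{W}. The set $A$ is essential for the facets in $\{a_1+a_2=1\}$ and $\{a_3=1\}$, and
\[
R_A=\Big[\frac1{z_3^2}\Big]\dbar\Big[\frac1{z_1}\Big]\wedge\dbar\Big[\frac1{z_2}\Big]
+\dbar\Big[\frac1{z_3^2}\Big]\wedge\frac{\bar z_1d\bar z_2-\bar z_2d\bar z_1}{(|z_1|^2+|z_2|^2)^2}.
\]
The singletons contribute the ideal $(z_3)$, so $\ann R^{z^A}=(z_1z_3^2,z_2z_3^2)$.

Next let $z^A=(z_1z_3,z_1z_4,z_2z_3,z_2z_4)$. The relevant facets lie in $\{a_1+a_2=1\}$ and $\{a_3+a_4=1\}$. The essential pairs give only $(z_1,z_2)\cap(z_3,z_4)=(z^A)$. However, every triple is essential for both facets, and $\ann R^{z^A}=(z_1,z_2)^2\cap(z_3,z_4)^2=(z^A)^2$.
\end{ex}

We now turn to the inclusions \eqref{incl} for general $f$.

\begin{thm}\label{ci}
Let $f$ generate a nonzero proper ideal $\fa\subset\O$, and let $p=\codim Y$. Then $\ann R^f=\fa$ if and only if, after a reordering of $f$,
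\begin{equation}\label{relations}
f_j=\sum_{i=1}^p\varphi_{ji}f_i,\qquad j>p,
\end{equation}
with germs $\varphi_{ji}\in\O$ that are constant on $Y$. In particular, if $\ann R^f=\fa$, then $\fa$ is a complete intersection. The last statement holds for the current associated with any Hermitian metric.
\end{thm}

If $f$ is a minimal generating tuple, or if $Y=\{0\}$, the condition says exactly that $\fa$ is a complete intersection. The case $Y=\{0\}$ is part of \cite[Theorem~A]{JW}. The proof there uses a theorem of Hickel on Jacobians, which we do not need. The other part of \cite[Theorem~A]{JW} extends as follows.

\begin{prop}\label{strict}
If $\fa$ is not principal, then $\overline{\fa^\mu}\neq\ann R^f$.
\end{prop}

The hypothesis cannot be dropped: by Theorem~\ref{main}, the tuple $(z_1,z_1z_2,\ldots,z_1z_n)$ has annihilator $(z_1^n)$.

\begin{proof}
Write $\fa=g\fb$, where $\fb$ is a proper ideal whose zero set has codimension at least two. Choose $h\in\fb^\mu$ of minimal order at $0$, and a derivative $h'=\partial h/\partial z_i$ of smaller order. Comparing orders, we see that $g^\mu h'\notin\overline{\fa^\mu}$.

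We have $h'dz=\pm dh\wedge dz_J$ with $|J|=n-1$. Suppose that $\fb$ vanishes to order $\beta>0$ along $E=\{t_1=0\}$. Then $\dim\Pi(E)\leq n-2$, so $dt_1\wedge\Pi^*dz_J$ is divisible by $t_1$, and hence $\Pi^*(h'dz)$ is divisible by $t_1^{\mu\beta}$. It follows that $\Pi^*(g^\mu h'dz)$ vanishes to order at least $\mu\nu_E$ along every $E$. By \eqref{push} and \eqref{kill}, $g^\mu h'\in\ann R^f$.
\end{proof}

When $Y=\{0\}$, all \emph{monomial} generating tuples of a monomial ideal have the same annihilator, \cite{W}. For general tuples this fails, so that the answer to \cite[Question~D]{JW} is negative.

\begin{ex}\label{counter}
Let $f=(z_1^2,z_1z_2,z_2^3)$. By \eqref{annformula},
\[
\ann R^f=(z_1^3,z_2)\cap(z_1,z_2^4)=(z_1^3,z_1z_2,z_2^4).
\]
Let $\phi(z)=(z_1,z_1+z_2)$. Then $g=f\circ\phi=(z_1^2,z_1^2+z_1z_2,(z_1+z_2)^3)$ is another minimal generating tuple of $(f)$. Since $R^g=\phi^*R^f$, the germ $z_1^2+z_1z_2$ annihilates $R^g$. It does not annihilate $R^f$.
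\end{ex}

To describe what is independent of the generators, let $Z$ be the blow-up of $\Omega$ along $\fa$, not normalized, and let $\omega_Z$ be its dualizing sheaf. By \cite{B} and \cite{HP}, $\omega_Z$ is the sheaf of meromorphic $n$-forms on $Z$ whose principal value currents are $\dbar$-closed. Put
\[
\fc(\fa)=\{h\in\O:\ h\,dz\text{ is a section of }\fa^n\omega_Z\text{ near the fiber over }0\}.
\]
Recall also that a \emph{reduction} of $\fa$ is a subideal with the same integral closure, and that $\core(\fa)$ is the intersection of all reductions.

\begin{thm}\label{canonical}
For every nonzero proper ideal $\fa\subset\O$,
\[
\bigcap_{(f)=\fa}\ann R^f=\fc(\fa).
\]
If $Y=\{0\}$ and $f$ is any fixed generating tuple, then
\[
\bigcap_{G\in GL_m(\C)}\ann R^{Gf}=\fc(\fa)=\core(\fa).
\]
\end{thm}

The relation between cores and dualizing sheaves of blow-ups is due to Hyry-Smith, \cite{HS}, and Polini-Ulrich, \cite{PU}; what is new here is the relation to residue currents. In Example~\ref{counter} the two annihilators intersect in $(z_1^3,z_1^2z_2,z_1z_2^2,z_2^4)$.

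We do not give a formula for the individual ideal $\ann R^f$ for general $f$. The next example shows that there can be no purely algebraic one, that is, none compatible with the field automorphisms of $\C$.

\begin{ex}
Let $f=(z_1^3+z_2^4,z_1^2z_2,z_1z_2^2)$ and $h=z_1^3z_2+cz_2^5$, where $c\in\C$. We can take for $X$ the toric surface with rays $(1,0)$, $(2,1)$, $(1,1)$, $(0,1)$. The divisor of $\fa$ is $3E_1+4E_2$, where $E_1$ is $\{s=0\}$ in the chart $z=(s,st)$ and $E_2$ is $\{s=0\}$ in the chart $z=(s^2t,s)$. On $E_1$ and $E_2$, respectively, $f'$ equals $(1,t,t^2)$ and $(1,0,t)$, and $\Pi^*(h\,dz)\wedge\tau_E^2$ equals
\[
t\,ds\wedge dt\wedge\dbar[1/s]\qquad\text{and}\qquad-c\,ds\wedge dt\wedge\dbar[1/s].
\]
The forms $\theta_{12},\theta_{13},\theta_{23}$ pull back to $dt,2t\,dt,t^2dt$ on $E_1$ and to $0,dt,0$ on $E_2$. By \eqref{sep} it suffices to integrate over these charts. Rotation in $t$ shows that $hR_{12}=hR_{23}=0$, whereas $\kappa_2\,h\,dz\wedge R_{13}$ is a point mass of size
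\[
\int_0^\infty\frac{2r\,dr}{(1+r+r^2)^2}-c\int_0^\infty\frac{dr}{(1+r)^2}
=\frac43-\frac{4\pi}{9\sqrt3}-c.
\]
Thus $h\in\ann R^f$ for exactly one $c$, and this $c$ is transcendental. Since $\ann R^f$ contains a power of $\fm$, it cannot be generated by power series with algebraic coefficients.
\end{ex}

\section{Proof of Theorem \ref{main}}\label{proofmain}
Let $f=z^A$, $B=\{b_1,\ldots,b_k\}$ and $\alpha=\alpha^B$. We may assume that $k\leq n$. As in \cite[Section~4]{W}, let $\Pi:X\to\C^n$ be the toric modification given by a regular subdivision of the normal fan of $\Gamma^+(A)$. The components $E$ in \eqref{push} correspond to the rays whose primitive vector $\rho$ satisfies $\nu:=\min_{a\in A}\rho\cdot a>0$, and $\nu_E=\nu$. The normal of every facet that has an essential set is among these, since if $\nu=0$ the facet projects to $0$ in $\R^{S(F)}$.

Fix such a $\rho$ and the corresponding $E$. Let $F$ be the face of $\Gamma^+(A)$ where $\rho\cdot a=\nu$, and let $S=\{i:\rho_i>0\}$. A dense part of $E$ is $\{t_1=0\}$ in a chart $\C\times(\C^*)^{n-1}$ in which $\Pi^*z^a=t^{Pa}$, where $P\in GL_n(\Z)$ has first row $\rho$. We will omit $\Pi^*$ and write $t'=(t_2,\ldots,t_n)$ and $dt'/t'=\bigwedge_{j\geq2}dt_j/t_j$. For $|J|=n-k$, let $D_J$ be the minor of $B$ obtained by deleting the rows in $J$.

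\begin{claim}\label{claim1}
The form $\gamma_{B,J}^E$ vanishes unless $B\subset F$ and $J\cap S=\emptyset$. In that case we can take $f_0=z^{b_1}$ in the chart, and
\begin{equation}\label{gamma}
\gamma_{B,J}^E=\pm\frac{D_J}{\nu}\,z^{\alpha-kb_1}z_J\,\frac{dt'}{t'}.
\end{equation}
\end{claim}

\begin{proof}
If $b\in B\setminus F$, then $f'_b$ vanishes on $E$, and every term of $\theta_B(f')$ contains $f'_b$ or $df'_b$. If $j\in J\cap S$, then $z_j$ vanishes on $E$. This proves the first statement. In the remaining case $f'_{b_1}=1$, so that
\[
\theta_B(f')\wedge dz_J=z^{\alpha-kb_1}z_J\bigwedge_{q=2}^kd\log z^{b_q-b_1}\wedge\frac{dz_J}{z_J}.
\]
None of these monomials involves $t_1$, so the product of logarithmic forms is a constant times $dt'/t'$. Its wedge product with $d\log z^{b_1}=\nu\,dt_1/t_1+\ldots$ is $\pm D_J\,dz/z=\pm D_J\,dt/t$. Hence the constant is $\pm D_J/\nu$.
\end{proof}

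Suppose that $\gamma_{B,J}^E\not\equiv0$. Then $D_J\neq0$, so the vectors $b_q-b_1$, $q\geq 2$, and the unit vectors indexed by $J$ are $n-1$ independent vectors parallel to $F$. Thus $F$ is a facet. Moreover, there is a $J$ disjoint from $S$ with $D_J\neq0$ precisely when $B$ has rank $k$ and its rows indexed by $S$ are independent. By Lemma~\ref{mass} we conclude that $R_{B,E}=0$ unless $F$ is a facet and $B$ is $F$-essential.

Assume from now on that this is the case, and put $R_{B,F}=R_{B,E}$. Note that $\alpha_i\geq1$ for $i\in S$. The functions $z_j$, $j\notin S$, are monomials in $t'$, so by \eqref{sep},
\begin{equation}\label{pv}
R_{B,F}=\lim_{\epsilon\to0}\chi\Big(\prod_{j\notin S}|z_j|^2/\epsilon\Big)R_{B,F}.
\end{equation}
It is therefore enough to prove \eqref{formula} on $M_S=\{z_j\neq0\text{ for }j\notin S\}$.

\begin{claim}\label{claim2}
There are distributions $c_L$ in $\eta$ such that, on $M_S$,
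\[
R_{B,F}=\bigwedge_{i\in S}\dbar\Big[\frac1{z_i^{\alpha_i}}\Big]\wedge\sum_Lc_L(\eta)\frac{d\bar z_L}{\bar z_L}.
\]
\end{claim}

\begin{proof}
By \eqref{kill}, $R_{B,F}$ is annihilated by $\bar z_i$ and $d\bar z_i$ for $i\in S$. By the structure theorem for distributions supported on a subspace, it is thus in a unique way a locally finite sum of terms
\[
\bigwedge_{i\in S}\dbar\Big[\frac1{z_i^{\beta_i}}\Big]\wedge c_{\beta,L}(\eta)\frac{d\bar z_L}{\bar z_L},\qquad\beta_i\geq1.
\]
Consider the rotation $z_i\mapsto\sigma_iz_i$, $i\in S$, where $|\sigma_i|=1$. It lifts to $X$, preserves $E$ and $|f|$, and multiplies $u_B(f)$ by $\prod_{i\in S}\sigma_i^{-\alpha_i}$. Hence it multiplies $R_{B,F}$ by the same factor. The displayed term is multiplied by $\prod_{i\in S}\sigma_i^{-\beta_i}$, and so it vanishes unless $\beta_i=\alpha_i$ for all $i\in S$.
\end{proof}

Fix $L$, let $J$ be the complement of $S\cup L$, and put $d_L=\det B_{S,L}=\pm D_J$. If $d_L=0$, then $R_{B,F}\wedge d\bar z_J=0$ by Claim~\ref{claim1} and Lemma~\ref{mass}, so $c_L=0$. If $d_L\neq0$, we find $c_L$ by computing both sides of \eqref{massformula}. Since
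\[
df_B\wedge dz_J=d_L\,z^\alpha\,\frac{dz_S}{z_S}\wedge\frac{dz_L}{z_L}\wedge dz_J,
\]
Claim~\ref{claim2} shows that the action of the left hand side on a test function $\varphi(\zeta,\eta)$ in $M_S$ is
\begin{equation}\label{left}
d_L\int\varphi(0,\eta)\,|z_J|^2\,c_L(\eta)\prod_{j\notin S}z_j^{\alpha_j}\,\Big|\frac{d\eta}{\eta}\Big|^2.
\end{equation}
On $E$ we have $|f'|^2=N:=\sum_{a\in A\cap F}|z^{a-b_1}|^2$. By \eqref{gamma}, the action of the right hand side is
\begin{equation}\label{right}
d_L^2\int_{(\C^*)^{n-1}}\varphi(0,\eta)\,|z_J|^2\,
\frac{(k-1)!\,|z^{\alpha-kb_1}|^2}{\nu N^k}\,\Big|\frac{dt'}{t'}\Big|^2.
\end{equation}
Let $x_i=\log|z_i|^2$ for all $i$. For fixed $t'$, the substitution $s=|z^{b_1}|^2$ gives
\[
\int_{\C^*}\exp\Big(\alpha\cdot x-\sum_{a\in A\cap F}e^{a\cdot x}\Big)\Big|\frac{dt_1}{t_1}\Big|^2
=\frac{|z^{\alpha-kb_1}|^2}{\nu}\int_0^\infty s^{k-1}e^{-sN}ds,
\]
which is the quotient in \eqref{right}. Thus \eqref{right} can be written as an integral over $(\C^*)^n$ with respect to $|dt/t|^2=|dz/z|^2$. Integrating first in $\zeta$ and using \eqref{coefficient}, we see that it equals
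\[
d_L^2\int\varphi(0,\eta)\,|z_J|^2\,C_{B,F}(\eta)\,\Big|\frac{d\eta}{\eta}\Big|^2.
\]
Comparison with \eqref{left} gives $c_L=d_L\,C_{B,F}\prod_{j\notin S}z_j^{-\alpha_j}$, which proves \eqref{formula}.

It remains to prove \eqref{annformula}. Let $h=\sum_\beta h_\beta(\eta)\zeta^\beta$ be holomorphic in a polydisc $D$ centered at $0$. Some $c_L$ is a nowhere vanishing function. Hence $hR_{B,F}=0$ on $D\cap M_S$ if and only if $h_\beta=0$ whenever $\beta_i<\alpha_i$ for all $i\in S$. In view of \eqref{pv},
\[
\ann R_{B,F}=(z_i^{\alpha_i}:i\in S).
\]
Finally we check that different facets cannot cancel each other. For fixed $B$, a facet $F$ for which $B$ is $F$-essential is determined by $S(F)$, because the equations $(\rho/\nu)\cdot b=1$, $b\in B$, have at most one solution in $\R^{S(F)}$. Suppose that $hR_B=0$ on $D$, but that $hR_{B,F}\neq0$ on $D$ for some $F$. Choose such an $F$ with $S=S(F)$ minimal under inclusion. For any other $F'$ with $hR_{B,F'}\neq0$ there is then a $j\in S(F')\setminus S$, so $R_{B,F'}$ has support outside $M_S$. Hence $hR_{B,F}=0$ on $D\cap M_S$, and thus on $D$ by \eqref{pv}. This is a contradiction, and the theorem follows.

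\section{General ideals}\label{general}
The main step towards Theorem~\ref{ci} uses nothing about the current except \eqref{nabla}. In the language of derived categories, the hypothesis below makes $\O/\fa$ split off the Koszul complex. Such splittings are studied in \cite{BG} for weakly regular sections.

\begin{lma}\label{split}
Suppose that $U\in\L_1$ and $R\in\L_0$ satisfy $\nabla U=1-R$ and $\fa R=0$. Then $\fa$ is generated by a regular sequence.
\end{lma}

\begin{proof}
Expressing $f$ in terms of a minimal generating tuple gives a morphism of Koszul complexes that is the identity in degree zero. It extends to the complexes of currents, and the images of $U$ and $R$ satisfy the same hypotheses. We may therefore assume that $f$ is minimal.

We have $\nabla(e_j-f_jU)=f_jR=0$, so $e_j-f_jU$ defines a class $\xi_j$ in $H_1(\L_\bullet)=H_1(K_\bullet)$. Let $\sum h_je_j$ be any cycle in $K_1$. Then $\sum h_jf_j=0$, so that $h_j\in\fm$ by minimality, and
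\[
\sum_jh_je_j=\sum_jh_j(e_j-f_jU).
\]
Thus the class of the cycle is $\sum h_j\xi_j$. Hence $H_1(K_\bullet)=\fm H_1(K_\bullet)$, and $H_1(K_\bullet)=0$ by Nakayama's lemma. A sequence in $\fm$ whose first Koszul homology vanishes is regular, see \cite[Theorem~16.5]{M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
Suppose that $\ann R^f=\fa$. By \eqref{nabla} and Lemma~\ref{split}, $\fa$ is a complete intersection, whatever the Hermitian metric. We return to the trivial metric. By Nakayama's lemma we may assume that $g=(f_1,\ldots,f_p)$ generates $\fa$, so that \eqref{relations} holds for some $\varphi_{ji}\in\O$. Fix $j>p$ and let $I=\{1,\ldots,p,j\}$. Then
\[
df_I=df_1\wedge\ldots\wedge df_p\wedge\sum_if_i\,d\varphi_{ji}
\]
has coefficients in $\fa$, so $df_I\wedge R_I=0$. By Corollary~\ref{nonzero}, all the forms $\gamma_{I,J}^E$ vanish.

Assume that some $\varphi_{ji}$ is not constant on $Y$. Then $p<n$, and the pullback of $d\varphi_{ji}$ to $Y_{\rm reg}$ is not identically zero. For a suitable $J$ with $|J|=n-p-1$, the top degree form
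\begin{equation}\label{topform}
dv_2\wedge\ldots\wedge dv_p\wedge\sum_iv_i\,d\varphi_{ji}\wedge dz_J
\end{equation}
is therefore nonzero on a nonempty open subset of the chart $v_1=1$ in $Y_{\rm reg}\times\P^{p-1}$. Since $g$ is a regular sequence, it is an open mapping near $0$, so the closure of the graph of $[g]$ contains $Y\times\P^{p-1}$. This means that $(\Pi,[f'_1:\ldots:f'_p])$ maps $\bigcup E$ onto $Y\times\P^{p-1}$. By Sard's theorem, the pullback of \eqref{topform} to some $E$ is nonzero. But this pullback is $\gamma_{I,J}^E$, computed with $f_0=\Pi^*f_1$. This contradiction shows that the $\varphi_{ji}$ are constant on $Y$.

Conversely, assume \eqref{relations} with $\varphi_{ji}$ constant on $Y$. Let $V\subseteq\C^m$ be the $p$-dimensional subspace defined by $w_j=\sum_i\varphi_{ji}(0)w_i$, $j>p$. If $\ell$ is a linear form that vanishes on $V$, then $\ell(f)\in\sqrt\fa\cdot\fa$. A constant unitary transformation of $f$ transforms the $R_I$ by a constant invertible matrix and so preserves the annihilator. We may thus assume that $V=\C^p\times\{0\}$ and that $f_j\in\sqrt\fa\cdot\fa$ for $j>p$. Then $f_1,\ldots,f_p$ generate $\fa$ by Nakayama's lemma, and $f'_j$ vanishes on every $E$ if $j>p$. By Corollary~\ref{nonzero}, $R_I=0$ unless $I\subseteq\{1,\ldots,p\}$. Since also $R_I=0$ for $|I|<p$, the only coefficient of $R^f$ is $R_{\{1,\ldots,p\}}$. By \eqref{nabla}, $\nabla R^f=0$, and for degree reasons $\delta_fR^f=0$. This says that $f_1,\ldots,f_p$ annihilate $R^f$, so $\ann R^f=\fa$.
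\end{proof}

\begin{proof}[Proof of Theorem \ref{canonical}]
Let $f$ be a generating tuple. We realize $Z$ as the closure of the graph of $[f]$ in $\Omega\times\P^{m-1}$. Then $\Phi=(\Pi,[f'])$ is a modification $X\to Z$. In the chart $w_j=1$ the sheaf $\fa\O_Z$ is generated by $f_j$, and we can take $f_0=\Pi^*f_j$ and $f'=\Phi^*w$. For $h$ holomorphic in $\Omega$, the currents
\[
T_h^k=\Phi_*\big(\Pi^*(h\,dz)\wedge\dbar[1/f_0^k]\big)
\]
in these charts glue to a current with values in $\O_{\P^{m-1}}(k)$, which acts on test forms of bidegree $(0,n-1)$. Up to sign it is $\dbar$ of the principal value of $h\,dz/f_j^k$ on $Z$. Therefore $h\in\fc(\fa)$ if and only if $T_h^n=0$ over a neighborhood of $0$. If $\pr$ is the projection to $\Omega$, then \eqref{push}, applied to $Gf$, gives
\begin{equation}\label{transform}
h\,dz\wedge R_I^{Gf}=\pr_*\big(T_h^{|I|}\wedge u_I(Gw)\big),\qquad G\in GL_m(\C).
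\end{equation}
Since $T_h^k=f_j^{n-k}T_h^n$ in the $j$th chart for $k\leq n$, it follows that
\begin{equation}\label{easy}
\fc(\fa)\subseteq\ann R^f
\end{equation}
for every generating tuple $f$.

For the converse, let $f$ be arbitrary if $Y=\{0\}$. Otherwise let $f$ consist of some generators $g_j$ of $\fa$ together with all the products $z_ig_j$. In both cases $m\geq n$. Suppose that $h\in\ann R^{Gf}$ for all $G\in GL_m(\C)$. We will show that $T_h^n=0$ over a neighborhood of $0$.

The forms $\theta_I(Gw)$, $|I|=n$, span the same vector space as the forms $\theta_I(w)$. Hence, by \eqref{transform}, for each positive definite Hermitian form $H(w)=|Gw|^2$ there is an integer $\ell$ such that
\begin{equation}\label{moments}
\Big\langle T_h^n\wedge\frac{\overline{\theta_I(w)}}{H(w)^n},\varphi(z)\Big\rangle=0
\end{equation}
for all $|I|=n$ and all test functions $\varphi$ in the ball $\Omega_\ell=\{|z|<1/\ell\}\subset\Omega$. For fixed $\ell$ this is a closed condition on $H$. By Baire's theorem, one $\ell$ works for all $H$ near some $H_0$. Put $\Theta_I=T_h^n\wedge\overline{\theta_I}/H_0^n$. Differentiating \eqref{moments} at $H_0$ in the directions of arbitrary Hermitian forms $H_1,\ldots,H_r$, we get
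\[
\Big\langle\Theta_I,\ \varphi(z)\,\frac{H_1}{H_0}\cdots\frac{H_r}{H_0}\Big\rangle=0,\qquad r\geq0.
\]
The functions $H/H_0$ embed $\P^{m-1}$ smoothly in a real vector space, so the polynomials in them are dense in $C^\infty(\P^{m-1})$. Consequently $\Theta_I=0$ on $\Omega_\ell\times\P^{m-1}$.

In the chart $w_j=1$ we have $\theta_{I'\cup\{j\}}=\pm dw_{I'}$ for $j\notin I'$. Thus $T_h^n$ vanishes, over $\Omega_\ell$, on all test forms that contain only differentials $d\bar w_i$. If $Y=\{0\}$, it also vanishes on forms with a factor $d\bar z_i$, by \eqref{kill}. In the other case $Z$ is covered by the charts that correspond to the generators $g_j$. In such a chart each $z_i$ agrees on $Z$ with one of the coordinates $w$, so $d\bar z_i$ can be replaced by a differential $d\bar w$ without changing the pullback of the test form to $X$. In both cases $T_h^n=0$ over $\Omega_\ell$, and so $h\in\fc(\fa)$.

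It remains to show that $\fc(\fa)=\core(\fa)$ if $Y=\{0\}$. Every reduction contains a minimal one, $\fq=(g_1,\ldots,g_n)$, generated by a regular sequence. Let $Z'$ be the blow-up along $\fq$. In the chart where $g_1$ generates $\fq\O_{Z'}$, it is the complete intersection $\{g_i=v_ig_1,\ i\geq2\}$ in $\Omega\times\C^{n-1}$. By adjunction, $\omega_{Z'}$ is generated there by $dz/g_1^{n-1}$. The natural map $\sigma:Z\to Z'$ is finite and bimeromorphic, and $\fq\O_Z=\fa\O_Z$. By duality for finite maps, $\sigma_*\omega_Z$ consists of the meromorphic forms $\gamma$ such that $\gamma\cdot\sigma_*\O_Z\subseteq\omega_{Z'}$. In particular $\sigma_*\omega_Z\subseteq\omega_{Z'}$, so by \eqref{easy} and \eqref{incl},
\[
\fc(\fa)\subseteq\fc(\fq)\subseteq\ann R^g\subseteq\fq.
\]
Hence $\fc(\fa)\subseteq\core(\fa)$.

For the opposite inclusion we use the theorem of Huneke-Trung, \cite{HT}, and Polini-Ulrich, \cite{PU}. It states that if $\fa$ is an $\fm$-primary ideal in a Gorenstein local ring with residue field of characteristic zero, $\fq$ is a minimal reduction, and $r$ is the least integer with $\fa^{r+1}=\fq\fa^r$, then $\core(\fa)=\fq^{r+1}:\fa^r$. In the chart above, $\sigma_*\O_Z=g_1^{-r}\fa^r\O_{Z'}$. So if $h\in\core(\fa)$, then $h\cdot\sigma_*\O_Z\subseteq g_1\O_{Z'}$, that is,
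\[
\frac{h\,dz}{g_1^n}\cdot\sigma_*\O_Z\subseteq\omega_{Z'}.
\]
Thus $h\,dz/g_1^n$ is a section of $\omega_Z$ over this chart. The same argument applies in the other charts, and so $h\in\fc(\fa)$.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
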